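\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HYD}{{}_{H}^{H}\mathcal{YD}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}

\begin{document}

\title{Noetherian Hopf algebras are countably generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether a Noetherian Hopf algebra must be finitely generated as an algebra. We prove that it is always countably generated, over any field and with no assumption on its coradical or its growth. The same holds for right Noetherian Hopf algebras in $\HYD$, where $H$ has bijective antipode, and for Noetherian quantum homogeneous spaces. The proof rests on a construction of orders of countable dimension in semisimple algebras.

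It follows that every Noetherian Hopf algebra is defined over a countable field. Over an uncountable field, it satisfies the Nullstellensatz and has nilpotent Jacobson radical. If the field is also algebraically closed, the Hopf algebra stays Noetherian under every field extension, and it is affine and PI whenever it is fully bounded.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\K$ is a field of any characteristic and any cardinality, and an algebra is \textit{affine} when finitely many elements generate it. All the familiar Noetherian Hopf algebras are affine, and Wu and Zhang asked in 2003 whether this is forced (see also \cite{Br2007,Br2026,G2013}):

\begin{quote}
\textbf{Question} (\cite[Question~5.1]{WZ2003}).
\textit{Must a Noetherian Hopf algebra be finitely generated as an algebra?}
\end{quote}

The answer is yes for commutative Hopf algebras, by Molnar \cite{M1975}, and for Artinian ones, by Liu and Zhang \cite{LZ2007}. It is yes for pointed Hopf algebras, by Goodearl and Zhang \cite{GZ2017} and, over an arbitrary field, by Jia and Zhang \cite{JZ2025}. The latter authors reduced the general problem to the Hopf coradical \cite{JZ2026a}. They also posed it for Hopf algebras in Yetter--Drinfel'd categories, and solved it there in the connected case \cite{JZ2026b}.

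Sciandra \cite{Sc2026} recently proved that a Noetherian Hopf algebra has bijective antipode. Using this, Huang, Tang, Wang and Zhang \cite{HTWZ2026} showed that such a Hopf algebra is affine if it contains no free subalgebra of rank two. Their theorem covers all Noetherian Hopf algebras that are PI or have finite Gelfand--Kirillov dimension. Its hypothesis already fails for some group algebras of polycyclic groups.

For a general Noetherian Hopf algebra, to our knowledge, no bound on the number of generators has been available. A complex one might have had uncountable dimension, as the field $\mathbb{C}(x)$ does. This matters because several basic theorems about affine algebras over uncountable fields, the Nullstellensatz among them, use affineness only through the countability of the dimension.

We prove that every Noetherian Hopf algebra has countable dimension, and we obtain the same conclusion for braided Hopf algebras and quantum homogeneous spaces. We do not settle the Wu--Zhang question itself: finite generation remains open in general. The theorem does yield it in a new case, that of fully bounded Hopf algebras over uncountable algebraically closed fields.

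\subsection*{Organization of the Paper}

In Section~\ref{sec:1}, we fix terminology and recall what we need about Noetherian rings and Radford biproducts.

In Section~\ref{sec:2}, we show that every countable subset of a right order in a semisimple algebra lies in a subalgebra of countable dimension that is again a right order in a semisimple algebra (Proposition~\ref{prop:order}). This supplies common denominators in a Noetherian algebra without any growth condition (Theorem~\ref{thm:denominators}).

In Section~\ref{sec:3}, we use the comultiplication to remove these denominators, and arrive at the following result.

\medskip
\noindent
\textbf{Theorem A} (Theorem~\ref{thm:coideal})\textbf{.}
\textit{Let $B$ be a left coideal subalgebra of a Hopf algebra $A$. Suppose that $A$ is faithfully flat as a right $B$-module and that the antipode of $A$ is injective on $B$. If $B$ is right Noetherian, then $B$ has countable dimension.}
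\medskip

In Section~\ref{sec:4}, we deduce the main theorem.

\medskip
\noindent
\textbf{Theorem B} (Theorem~\ref{thm:main})\textbf{.}
\textit{Each of the following has countable dimension over $\K$:
\begin{itemize}
\item[(a)] a left or right Noetherian Hopf algebra;
\item[(b)] a right Noetherian Hopf algebra in $\HYD$, where $H$ is any Hopf algebra with bijective antipode;
\item[(c)] a left or right Noetherian quantum homogeneous space in a Hopf algebra with bijective antipode.
\end{itemize}}
\medskip

In particular, every Noetherian Hopf algebra is defined over a countable field (Corollary~\ref{cor:descent}). In the same section we give negative answers to Questions~2.6 and~2.7 of \cite{HTWZ2026}, which concern possible routes to finite generation.

In Section~\ref{sec:5}, we draw the consequences over large fields such as $\mathbb{C}$.

\medskip
\noindent
\textbf{Theorem C} (Theorem~\ref{thm:uncountable} and Corollary~\ref{cor:affine})\textbf{.}
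\textit{Let $A$ be a Noetherian Hopf algebra over an uncountable field $\K$. Then the following assertions hold:
\begin{itemize}
\item[(a)] The endomorphism ring of every simple $A$-module is algebraic over $\K$.
\item[(b)] Every prime ideal of $A$ is an intersection of primitive ideals, and the Jacobson radical of $A$ is nilpotent.
\item[(c)] If $\K$ is algebraically closed, then $A\otimes\mathbb{L}$ is Noetherian for every field extension $\mathbb{L}$ of $\K$.
\item[(d)] If $\K$ is algebraically closed and $A$ is right fully bounded, then $A$ is affine and PI.
\end{itemize}}
\medskip

\noindent
The plan of the proof, which passes from an epimorphic subalgebra to common denominators and then to generators, is that of \cite{HTWZ2026}. The lifting step in Theorem~\ref{thm:denominators} is taken from there. Lemmas~\ref{lem:epi} and~\ref{lem:coideal} adapt arguments of \cite{HTWZ2026,Sc2026} from subbialgebras to coideal subalgebras. The new ingredient is Proposition~\ref{prop:order}, which replaces the hypothesis on free subalgebras. Passage to countable subrings is an old device in ring theory; see \cite{Be2007,IS1980}. Theorem~C combines Theorem~B with results of Amitsur \cite{Am1956}, Amitsur and Small \cite{AS1996}, Bell \cite{Be2007}, and \cite{HTWZ2026}.

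\section{Noetherian Rings and Braided Hopf Algebras}\label{sec:1}

\subsection{Orders and Denominators}

Algebras and unadorned tensor products are over $\K$, and subrings contain the identity. Finite sets count as countable. An algebra is countably generated if and only if it has countable dimension. For a subring $R_{0}$ of an algebra, its linear span $\K R_{0}$ is a subalgebra.

A subring $R$ of a semisimple Artinian ring $Q$ is a \textit{right order} in $Q$ if for each $q\in Q$ there is $s\in R$, invertible in $Q$, with $qs\in R$. We use the following standard facts about a right Noetherian ring $R$ (see \cite{MR2001}):
\begin{itemize}
\item every nil ideal of $R$, in particular the prime radical $N$, is nilpotent;
\item $R/N$ is a right order in a semisimple Artinian ring;
\item if $R$ is a domain, it satisfies the right Ore condition;
\item if $a,b\in M_{n}(R)$ and $ab=1$, then $ba=1$.
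\end{itemize}

The next two notions are right-hand forms of those in \cite[Section~1]{HTWZ2026}.

\begin{definition}
Let $U$ be a subalgebra of an algebra $R$.
\begin{itemize}
\item[(a)] $U$ is \textit{epimorphic} in $R$ if $R\otimes_{U}(R/U)=0$.
\item[(b)] $U$ is \textit{pseudo-birational} in $R$ if for every finite set $F\subseteq R$ there is $0\neq d\in U$ with $Fd\subseteq U$.
\end{itemize}
\end{definition}

Condition (a) is equivalent to the inclusion being an epimorphism of rings. Both conditions pass from $U$ to any larger subalgebra of $R$.

\subsection{Coideal Subalgebras and Radford Biproducts}

Our reference for Hopf algebras is \cite{Ra2012}. Let $A$ be a Hopf algebra with comultiplication $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$, counit $\epsilon$ and antipode $S$. For a subalgebra $U$ we put $U^{+}:=U\cap\ker\epsilon$.

A subspace $V\subseteq A$ is a \textit{left coideal} if $\Delta(V)\subseteq A\otimes V$. Every left coideal is a directed union of finite-dimensional left coideals, and the subalgebra it generates is again a left coideal. The counit does not vanish on a non-zero left coideal, because $v=\sum v_{(1)}\epsilon(v_{(2)})$. A \textit{quantum homogeneous space} in $A$ is a left or right coideal subalgebra over which $A$ is faithfully flat on both sides.

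Let $H$ be a Hopf algebra with bijective antipode $S_{H}$. The category $\HYD$ of left Yetter--Drinfel'd modules is braided, with invertible braiding $c(x\otimes y)=\sum x_{(-1)}\cdot y\otimes x_{(0)}$. Let $B$ be a Hopf algebra in $\HYD$. Its antipode satisfies $\epsilon_{B}S_{B}=\epsilon_{B}$ and
\begin{equation}\label{eq:anti}
\Delta_{B}\circ S_{B}=c\circ(S_{B}\otimes S_{B})\circ\Delta_{B}.
\end{equation}
The Radford biproduct $B\sharp H$ is the ordinary Hopf algebra on $B\otimes H$ with
\begin{align*}
(a\sharp g)(b\sharp h)&=\sum a(g_{(1)}\cdot b)\sharp g_{(2)}h,\\
\Delta(b\sharp h)&=\sum (b_{(1)}\sharp b_{(2)(-1)}h_{(1)})\otimes(b_{(2)(0)}\sharp h_{(2)}),\\
S(b\sharp h)&=\sum \bigl(1\sharp S_{H}(b_{(-1)}h)\bigr)\bigl(S_{B}(b_{(0)})\sharp 1\bigr).
\end{align*}
We identify $B$ with $B\sharp 1$, which is a left coideal subalgebra of $B\sharp H$.

Part (b) of the next lemma is due to Skryabin \cite[Theorem~A]{Sk2006} for $H=\K$, and to Chao, Dai and Xu \cite[Proposition~2.6]{CDX2026} in general. We reproduce the argument.

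\begin{lemma}\label{lem:biproduct}
Let $H$ be a Hopf algebra with bijective antipode, and let $B$ be a Hopf algebra in $\HYD$. Then the following assertions hold:
\begin{itemize}
\item[(a)] $B\sharp H$ is a free right $B$-module.
\item[(b)] If $B$ is right Noetherian, then the antipode of $B\sharp H$ is injective on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map
\[
\mu\colon H\otimes B\to B\sharp H,\qquad h\otimes b\mapsto(1\sharp h)(b\sharp 1),
\]
is right $B$-linear. It is bijective, with inverse $b\sharp h\mapsto\sum h_{(2)}\otimes S_{H}^{-1}(h_{(1)})\cdot b$.

(b) Suppose that $S(b\sharp 1)=0$. Since $\mu$ is injective, $\sum S_{H}(b_{(-1)})\otimes S_{B}(b_{(0)})=0$, and applying $\epsilon_{H}\otimes\id$ gives $S_{B}(b)=0$. It therefore suffices to show that $S_{B}$ is injective on each finite-dimensional subcoalgebra $C$ of $B$.

Choose a basis $e_{1},\ldots,e_{n}$ of $C$ such that $e_{1},\ldots,e_{r}$ is a basis of $C\cap\ker S_{B}$, and suppose that $r\ge1$. Write $\Delta_{B}(e_{j})=\sum_{i}e_{i}\otimes u_{ij}$. The matrix $u=(u_{ij})$ satisfies $u\,S_{B}(u)=1$, where $S_{B}$ is applied entrywise. For $j\le r$, equation~\eqref{eq:anti} and the injectivity of $c$ give
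\[
\sum_{i>r}S_{B}(e_{i})\otimes S_{B}(u_{ij})=0.
\]
The elements $S_{B}(e_{i})$ with $i>r$ are linearly independent, so $S_{B}(u_{ij})=0$ for $j\le r<i$.

Let $u'$ be the upper left $r\times r$ block of $u$, and let $u''$ be the block below it. The first $r$ columns of the equation $u\,S_{B}(u)=1$ now read $u'S_{B}(u')=1$ and $u''S_{B}(u')=0$. As $B$ is right Noetherian, $S_{B}(u')u'=1$, and hence $u''=0$. Therefore $e_{1}=\sum_{i\le r}\epsilon_{B}(e_{i})u_{i1}$. This is zero, because $\epsilon_{B}(e_{i})=\epsilon_{B}(S_{B}(e_{i}))=0$ for $i\le r$. The contradiction shows that $r=0$.
\end{proof}

\section{Orders of Countable Dimension}\label{sec:2}

A subalgebra of a division algebra need not be an Ore domain. One can close a countable set under the Ore condition in countably many steps. Over an uncountable field, however, its linear span contains uncountably many pairs of elements, and the same procedure applied to all of them need not preserve countable dimension. We therefore close up over the prime ring first and adjoin the scalars afterwards. The following observation shows that the last step is harmless.

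\begin{lemma}\label{lem:Ore}
Let $D$ be a division algebra over $\K$, and let $D_{0}$ be a division subring of $D$, not necessarily containing $\K$. Then $\K D_{0}$ is a right Ore domain.
\end{lemma}

\begin{proof}
Any two non-zero elements $a,b$ of $\K D_{0}$ lie in the subring $T$ generated by $D_{0}$ and finitely many scalars $\lambda_{1},\ldots,\lambda_{l}\in\K$. The scalars are central, so $T$ is a homomorphic image of the polynomial ring $D_{0}[t_{1},\ldots,t_{l}]$. By the Hilbert basis theorem, $T$ is Noetherian. It is a domain because it lies in $D$. Hence $aT\cap bT\neq0$.
\end{proof}

In the next two statements, $Q=\prod_{i=1}^{m}M_{n_{i}}(D_{i})$ is a semisimple Artinian algebra, where the $D_{i}$ are division algebras, and $R$ is a subalgebra that is a right order in $Q$.

\begin{lemma}\label{lem:closure}
Let $X\subseteq R$ be countable. There exist a countable subring $R_{0}\subseteq R$ and countable division subrings $D_{i,0}\subseteq D_{i}$ such that, with $Q_{0}:=\prod_{i}M_{n_{i}}(D_{i,0})$, the following assertions hold:
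\begin{itemize}
\item[(a)] $X\subseteq R_{0}\subseteq Q_{0}$, and every element of $R_{0}$ that is invertible in $Q$ is invertible in $Q_{0}$.
\item[(b)] For every finite set $F\subseteq\K Q_{0}$ there is $s\in R_{0}$, invertible in $Q_{0}$, with $Fs\subseteq\K R_{0}$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $q\in Q$, fix $s(q)\in R$, invertible in $Q$, with $q\,s(q)\in R$. Let $R^{(0)}$ be the subring generated by $X$. Given a countable subring $R^{(j)}\subseteq R$, let $D_{i}^{(j)}$ be the division subring of $D_{i}$ generated by the entries of the $i$-th components of the elements of $R^{(j)}$. Then
\[
Q^{(j)}:=\prod_{i}M_{n_{i}}\bigl(D_{i}^{(j)}\bigr)
\]
is countable and contains $R^{(j)}$. Let $R^{(j+1)}$ be the subring of $R$ generated by $R^{(j)}$ and the elements $s(q)$ and $q\,s(q)$ for $q\in Q^{(j)}$. It is again countable. Put $R_{0}:=\bigcup_{j}R^{(j)}$ and $D_{i,0}:=\bigcup_{j}D_{i}^{(j)}$.

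(a) The inclusions are clear. A square matrix over $D_{i,0}$ that is invertible over $D_{i}$ has linearly independent columns, so it is invertible over $D_{i,0}$.

(b) The set $F$ lies in the linear span of finitely many elements $q_{1},\ldots,q_{l}\in Q_{0}$. By construction, $s(q)$ and $q\,s(q)$ belong to $R_{0}$ for every $q\in Q_{0}$. Define
\[
s_{1}:=s(q_{1}),\qquad s_{j+1}:=s(q_{j+1}s_{1}\cdots s_{j}),\qquad s:=s_{1}\cdots s_{l}.
\]
Then $s\in R_{0}$ is invertible in $Q_{0}$ by (a), and $q_{j}s\in R_{0}$ for all $j$. Hence $Fs\subseteq\K R_{0}$.
\end{proof}

\begin{proposition}\label{prop:order}
Let $X\subseteq R$ be countable. There exist a subalgebra $U\subseteq R$ of countable dimension and a semisimple Artinian subalgebra $E\subseteq Q$ such that $X\subseteq U\subseteq E$, and such that for every finite set $F\subseteq E$ there is $d\in U$, invertible in $E$, with $Fd\subseteq U$.
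\end{proposition}

\begin{proof}
Take $R_{0}$, $D_{i,0}$ and $Q_{0}$ as in Lemma~\ref{lem:closure}, and put $U:=\K R_{0}$. By Lemma~\ref{lem:Ore}, each $T_{i}:=\K D_{i,0}$ is a right Ore domain. Let $E_{i}\subseteq D_{i}$ be its division ring of right fractions, and put $E:=\prod_{i}M_{n_{i}}(E_{i})$. Since $Q_{0}$ contains all the matrix units, we have
\[
U\subseteq\K Q_{0}=\prod_{i}M_{n_{i}}(T_{i})\subseteq E.
\]

Let $F\subseteq E$ be finite. For each $i$, choose a common right denominator $0\neq t_{i}\in T_{i}$ for the entries of the $i$-th components of the elements of $F$. The element $t$ whose $i$-th component is the scalar matrix $t_{i}$ lies in $\K Q_{0}$ and is invertible in $E$. Moreover, $Ft\subseteq\K Q_{0}$. Apply Lemma~\ref{lem:closure}(b) to the finite set $Ft\cup\{t\}$. It gives $s\in R_{0}$, invertible in $Q_{0}$, with $ts\in U$ and $Fts\subseteq U$. Thus $d:=ts$ has the required properties.
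\end{proof}

We now pass to an arbitrary right Noetherian algebra. With the proposition in hand, we can follow \cite[Lemmas~1.5 and~2.5]{HTWZ2026}.

\begin{theorem}\label{thm:denominators}
Let $R\neq0$ be a right Noetherian algebra. If $R$ has an epimorphic subalgebra of countable dimension, then it has a pseudo-birational subalgebra of countable dimension.
\end{theorem}

\begin{proof}
Let $U_{0}$ be an epimorphic subalgebra of countable dimension, and let $N$ be the prime radical of $R$. We write $r\mapsto\overline{r}$ for the projection onto $\overline{R}:=R/N$, and $Q$ for the semisimple Artinian algebra in which $\overline{R}$ is a right order. Apply Proposition~\ref{prop:order} to $\overline{R}$ and the image of a basis of $U_{0}$. We obtain a subalgebra $\overline{U}\subseteq\overline{R}$ of countable dimension, containing the image of $U_{0}$, together with a semisimple Artinian subalgebra $E\subseteq Q$.

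\smallskip
\noindent
\textit{Step 1: $\overline{R}\subseteq E$.}
Since the image of $U_{0}$ lies in $E$, there is a well-defined map
\[
R\otimes_{U_{0}}(R/U_{0})\longrightarrow Q\otimes_{E}(Q/E),\qquad r'\otimes(r+U_{0})\mapsto\overline{r'}\otimes(\overline{r}+E).
\]
Its domain is zero, so $1\otimes(\overline{r}+E)=0$ for every $r\in R$. As $E$ is semisimple, there is a right $E$-linear projection $p\colon Q\to E$. Applying $p\otimes\id$ gives $\overline{r}+E=0$ in $Q/E$.

\smallskip
\noindent
\textit{Step 2: Lifting through $N$.}
Let $z_{1},\ldots,z_{l}$ generate $N$ as a right ideal. Let $U$ be the subalgebra of $R$ generated by the $z_{j}$ and by preimages of a basis of $\overline{U}$. Then $U$ has countable dimension, and its image in $\overline{R}$ is $\overline{U}$. We prove the following statement by induction on $n\ge1$:
\begin{quote}
for every finite set $F\subseteq R$ there is $d\in U$ such that $\overline{d}$ is invertible in $Q$ and $Fd\subseteq U+N^{n}$.
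\end{quote}
The case $n=1$ follows from Step~1 and Proposition~\ref{prop:order}.

Suppose that $d$ works for $F$ and $n$. Since $N^{i+1}=\sum_{j}z_{j}N^{i}$ for all $i\ge1$, the right ideal $N^{n}$ is generated by the finitely many products $w$ of $n$ of the elements $z_{j}$. These products lie in $U\cap N^{n}$. For $f\in F$, write
\[
fd=u_{f}+\sum_{w}w\,r_{f,w},\qquad u_{f}\in U,\quad r_{f,w}\in R.
\]
By the case $n=1$, there is $d'\in U$, with $\overline{d'}$ invertible in $Q$, such that $r_{f,w}d'\in U+N$ for all $f$ and $w$. Then
\[
fdd'\in U+\sum_{w}w(U+N)\subseteq U+N^{n+1},
\]
so $dd'$ works for $F$ and $n+1$.

Finally, choose $n$ with $N^{n}=0$. The resulting element $d$ satisfies $Fd\subseteq U$, and it is non-zero because $\overline{d}$ is invertible.
\end{proof}

\section{Denominators and Left Coideal Subalgebras}\label{sec:3}

Theorem~\ref{thm:denominators} does not by itself bound the dimension of $R$, as the inclusion $\K[x]\subseteq\K(x)$ shows. In this section, $A$ is a Hopf algebra whose antipode $S$ need not be bijective, and $B$ is a left coideal subalgebra of $A$. We first verify the hypothesis of that theorem for $B$.

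\begin{lemma}\label{lem:epi}
Suppose that $A$ is faithfully flat as a right $B$-module and that $B^{+}$ is a finitely generated right ideal of $B$. Then $B$ has an affine epimorphic subalgebra.
\end{lemma}

\begin{proof}
Choose a finite-dimensional left coideal contained in $B$ that contains generators of the right ideal $B^{+}$, and let $U$ be the subalgebra it generates. Then $U$ is an affine left coideal subalgebra, and
\begin{equation}\label{eq:generate}
B=\K1+U^{+}B.
\end{equation}
Write $[b]$ for the class of $b\in B$ in $B/U$, and define
\[
\psi\colon B\to A\otimes_{U}(B/U),\qquad\psi(b):=\sum S(b_{(1)})\otimes[b_{(2)}].
\]
For $u\in U$, the right tensor factors of $\Delta(u)$ may be taken in $U$. Hence
\begin{align*}
\psi(ub)&=\sum S(b_{(1)})S(u_{(1)})\otimes u_{(2)}[b_{(2)}]\\
&=\sum S(b_{(1)})S(u_{(1)})u_{(2)}\otimes[b_{(2)}]=\epsilon(u)\psi(b).
\end{align*}
Since also $\psi(1)=0$, equation~\eqref{eq:generate} gives $\psi=0$. Consequently, for every $b\in B$,
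\[
1\otimes[b]=\sum b_{(1)}S(b_{(2)})\otimes[b_{(3)}]=\sum b_{(1)}\psi(b_{(2)})=0.
\]
These elements generate $A\otimes_{U}(B/U)$ as a left $A$-module. Thus
\[
A\otimes_{B}\bigl(B\otimes_{U}(B/U)\bigr)\cong A\otimes_{U}(B/U)=0,
\]
and faithful flatness yields $B\otimes_{U}(B/U)=0$.
\end{proof}

The next lemma shows that a single non-zero denominator confines the image of a left coideal under $S$ to a subspace that does not depend on that denominator.

\begin{lemma}\label{lem:coideal}
Let $U$ be a left coideal subalgebra of $A$, and let $C\subseteq A$ be a subspace with $\Delta(U)\subseteq C\otimes U$. Let $V$ be a left coideal of $A$, and set
\[
I:=\{d\in U\mid Vd\subseteq U\}.
\]
Then the following assertions hold:
\begin{itemize}
\item[(a)] $\Delta(I)\subseteq C\otimes I$.
\item[(b)] If $I\neq0$, then $S(V)\subseteq C\,S(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $d\in I$, and write $\Delta(d)=\sum_{i}c_{i}\otimes d_{i}$ with $d_{i}\in U$ and linearly independent $c_{i}\in C$. For $v\in V$, the antipode axiom gives
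\[
\sum_{i}c_{i}\otimes vd_{i}=\sum\bigl(S(v_{(1)})\otimes1\bigr)\,\Delta(v_{(2)}d).
\]
The factors $v_{(2)}$ may be taken in $V$, so $v_{(2)}d\in U$, and the right-hand side lies in $A\otimes U$. By the independence of the $c_{i}$, we get $vd_{i}\in U$ for every $i$. Hence $d_{i}\in I$.

(b) By (a), $I$ is a non-zero left coideal, so it contains an element $d$ with $\epsilon(d)=1$. Write $\Delta(d)=\sum_{i}c_{i}\otimes d_{i}$ with $c_{i}\in C$ and $d_{i}\in I$. Then $\sum_{i}c_{i}S(d_{i})=1$. For every $v\in V$, it follows that
\[
S(v)=\sum_{i}c_{i}S(d_{i})S(v)=\sum_{i}c_{i}S(vd_{i})\in C\,S(U).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:coideal}
Let $B$ be a left coideal subalgebra of a Hopf algebra $A$. Suppose that $A$ is faithfully flat as a right $B$-module and that the antipode of $A$ is injective on $B$. If $B$ is right Noetherian, then $B$ has countable dimension.
\end{theorem}

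\begin{proof}
By Lemma~\ref{lem:epi} and Theorem~\ref{thm:denominators}, $B$ has a pseudo-birational subalgebra of countable dimension. Each element of a basis of this subalgebra lies in a finite-dimensional left coideal contained in $B$. Let $U$ be the subalgebra generated by these countably many left coideals. Then $U$ is a left coideal subalgebra of countable dimension, and it is pseudo-birational in $B$.

Let $C$ be the span of the left tensor factors in finite expressions for the coproducts of a basis of $U$. Then $C$ has countable dimension, and $\Delta(U)\subseteq C\otimes U$.

For each finite-dimensional left coideal $V\subseteq B$, there is $0\neq d\in U$ with $Vd\subseteq U$. Lemma~\ref{lem:coideal}(b) gives $S(V)\subseteq C\,S(U)$. As $B$ is the union of such $V$, we obtain
\[
S(B)\subseteq C\,S(U).
\]
The space on the right has countable dimension, and $S$ is injective on $B$. This proves the theorem.
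\end{proof}

\section{Noetherian Hopf Algebras are Countably Generated}\label{sec:4}

We now specialize Theorem~\ref{thm:coideal} to the three classes named in the introduction.

\begin{theorem}\label{thm:main}
Each of the following has countable dimension over $\K$:
\begin{itemize}
\item[(a)] a left or right Noetherian Hopf algebra;
\item[(b)] a right Noetherian Hopf algebra in $\HYD$, where $H$ is any Hopf algebra with bijective antipode;
\item[(c)] a left or right Noetherian quantum homogeneous space in a Hopf algebra with bijective antipode.
\end{itemize}
\end{theorem}

\begin{proof}
For (b), let $B$ be the braided Hopf algebra. By Lemma~\ref{lem:biproduct}, the left coideal subalgebra $B$ of $A:=B\sharp H$ satisfies the hypotheses of Theorem~\ref{thm:coideal}.

For a right Noetherian Hopf algebra, (a) is the case $H=\K$ of (b). If $A$ is left Noetherian, then $A^{\op,\cop}$ is a right Noetherian Hopf algebra of the same dimension.

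For (c), let $B$ be a quantum homogeneous space in $A$. As the antipode is bijective, $A^{\op}$, $A^{\cop}$ and $A^{\op,\cop}$ are Hopf algebras with bijective antipode. Passing to one of them if necessary, we may assume that $B$ is a right Noetherian left coideal subalgebra. Theorem~\ref{thm:coideal} then applies.
\end{proof}

By \cite[Corollary~6.2]{Sc2026}, a Hopf algebra is left Noetherian if and only if it is right Noetherian. From now on we omit the side for ordinary Hopf algebras.

\begin{corollary}\label{cor:descent}
Let $A$ be a Noetherian Hopf algebra over $\K$. There exist a countable subfield $\K_{0}\subseteq\K$ and a countable Noetherian Hopf algebra $A_{0}$ over $\K_{0}$ such that $A\cong\K\otimes_{\K_{0}}A_{0}$ as Hopf algebras.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $A$ has a countable basis. The structure constants of the multiplication, unit, comultiplication, counit and antipode in this basis generate a countable subfield $\K_{0}$. The $\K_{0}$-span $A_{0}$ of the basis is a Hopf algebra over $\K_{0}$, and $A\cong\K\otimes_{\K_{0}}A_{0}$. The map $I\mapsto\K\otimes_{\K_{0}}I$ on right ideals preserves strict inclusions, so $A_{0}$ is Noetherian.
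\end{proof}

\begin{remark}
The antipode is essential in Theorem~\ref{thm:main}. Let $R$ be any algebra, and let $e=(1,0)\in\K\times R$. The formulas
\[
\Delta(e)=e\otimes e,\qquad\Delta(r)=r\otimes1+e\otimes r,\qquad\epsilon(e)=1,\qquad\epsilon(r)=0\qquad(r\in R)
\]
make $\K\times R$ a bialgebra. Taking for $R$ a field extension of $\K$, we obtain commutative Artinian bialgebras of arbitrarily large dimension.
\end{remark}

\begin{remark}\label{rem:questions}
To reach finite generation by this method, one needs an affine pseudo-birational subalgebra. Two questions in \cite{HTWZ2026} ask when such a subalgebra exists, and both have negative answers. They are posed there with left denominators; the examples below work on either side.

\smallskip
\noindent
(a) Question~2.6 of \cite{HTWZ2026} asks whether a semiprime Goldie algebra with an affine epimorphic subalgebra has an affine subalgebra that is pseudo-birational with regular denominators. Let $D$ be the free skew field on two generators. The free algebra $D_{0}:=\K\langle x,y\rangle$ generates $D$ as a division ring, so it is epimorphic in $D$. Let $D_{n+1}$ be the subring generated by $D_{n}$ and the inverses of its non-zero elements. Then $D=\bigcup_{n}D_{n}$, and Herbera and S\'anchez \cite{HS2015} proved that $D_{n}\neq D$ for all $n$. An affine subalgebra lies in some $D_{n}$. If it were pseudo-birational, we would have $D=D_{n+1}$, a contradiction. Thus countable dimension cannot be replaced by affineness in Theorem~\ref{thm:denominators}.

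\smallskip
\noindent
(b) Question~2.7 of \cite{HTWZ2026} asks whether every affine epimorphic subbialgebra of a Noetherian Hopf algebra is pseudo-birational. Put $\lambda:=2+\sqrt{5}$, a unit of $\mathbb{Z}[\sqrt5]$. Let $G$ be the group generated by the maps $a(t)=\lambda t$ and $b(t)=\lambda t+1$ of the real line. It is a subgroup of $\mathbb{Z}[\sqrt5]\rtimes\langle\lambda\rangle$, hence polycyclic, so $\K G$ is Noetherian \cite{Ha1954}. Since $\lambda>2$, sums of distinct powers of $\lambda$ determine their summands, and $a,b$ generate a free monoid. Its span $U$ is an affine subbialgebra. It is epimorphic because $\K G$ is generated by $U$, $a^{-1}$ and $b^{-1}$. If $a^{-1}d,\,b^{-1}d\in U$, then $d\in aU\cap bU=0$. Hence $U$ is not pseudo-birational.
\end{remark}

\section{Noetherian Hopf Algebras over Uncountable Fields}\label{sec:5}

In this section, $\K$ is uncountable. We use two known results about an algebra $R$ of countable dimension over $\K$.
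\begin{itemize}
\item[(N)] The endomorphism ring of every simple $R$-module is algebraic over $\K$, and the Jacobson radical of every factor ring of $R$ is nil. This is Amitsur's Nullstellensatz \cite{Am1956}; see \cite[Corollary~9.1.8]{MR2001}.
\item[(F)] If $\K$ is algebraically closed and $R$ is Noetherian on one side, then $R\otimes\mathbb{L}$ is Noetherian on that side for every field extension $\mathbb{L}$ of $\K$. This is due to Bell \cite{Be2007}.
\end{itemize}

A ring is \textit{right fully bounded} if, in each of its prime factor rings, every essential right ideal contains a non-zero ideal. The next lemma goes back to Amitsur and Small \cite{AS1996}. We derive it from Lemma~\ref{lem:closure} in the form we need.

\begin{lemma}\label{lem:FBN}
Let $\K$ be uncountable and algebraically closed. A right Noetherian, right fully bounded algebra $R$ of countable dimension is PI.
\end{lemma}

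\begin{proof}
The prime radical of $R$ is nilpotent and is a finite intersection of prime ideals. It therefore suffices to show that $R$ satisfies a standard identity when $R$ is prime. Suppose that it does not. For each $n\ge1$, the ideal $I_{n}$ generated by the values of the standard polynomial of degree $2n$ is non-zero. By Goldie's theorem, $I_{n}$ contains an element $c_{n}$ that is invertible in the quotient ring $Q$ of $R$.

Apply Lemma~\ref{lem:closure} to the set consisting of all the $c_{n}$ and a basis of $R$, so that $R=\K R_{0}$. Let $\mathcal{C}$ be the set of elements of $R_{0}$ that are invertible in $Q$. By that lemma, $T:=\K Q_{0}$ is the right Ore localization of $R$ at $\mathcal{C}$. It has countable dimension, and every $c_{n}$ is invertible in it.

Choose a maximal ideal $\mathfrak{m}$ of $T$, and put $\overline{T}:=T/\mathfrak{m}$ and $\overline{R}:=R/(\mathfrak{m}\cap R)$. Then $\overline{T}$ is the right Ore localization of $\overline{R}$ at the image of $\mathcal{C}$. Since $R$ is right Noetherian, $\overline{R}$ is prime, and $J\overline{T}$ is an ideal of $\overline{T}$ for every ideal $J$ of $\overline{R}$ \cite[Proposition~2.1.16]{MR2001}.

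Let $L$ be an essential right ideal of $\overline{T}$. Clearing denominators shows that $L\cap\overline{R}$ is essential in $\overline{R}$, so it contains a non-zero ideal $J$. As $\overline{T}$ is simple, $L\supseteq J\overline{T}=\overline{T}$. Thus $\overline{T}$ has no proper essential right ideal, and is simple Artinian. By (N) and the algebraic closedness of $\K$, we have $\overline{T}\cong M_{n}(\K)$ for some $n$.

By the Amitsur--Levitzki theorem, $I_{n}$ maps to zero in $\overline{T}$. This is impossible, since $c_{n}\in I_{n}$ is invertible in $T$.
\end{proof}

\begin{theorem}\label{thm:uncountable}
Let $\K$ be uncountable, and let $B$ be a right Noetherian algebra in one of the three classes of Theorem~\ref{thm:main}. Then the following assertions hold:
\begin{itemize}
\item[(a)] The endomorphism ring of every simple $B$-module is algebraic over $\K$.
\item[(b)] Every prime ideal of $B$ is an intersection of primitive ideals, and the Jacobson radical of $B$ is nilpotent.
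\item[(c)] If $\K$ is algebraically closed, then $B\otimes\mathbb{L}$ is right Noetherian for every field extension $\mathbb{L}$ of $\K$.
\item[(d)] If $\K$ is algebraically closed and $B$ is right fully bounded, then $B$ is PI.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $B$ has countable dimension. Part (a) is contained in (N). By (N), the Jacobson radical of each factor ring of $B$ is nil, hence nilpotent. It is therefore zero in each prime factor ring, which proves (b). Part (c) follows from (F), and part (d) from Lemma~\ref{lem:FBN}.
\end{proof}

For ordinary Hopf algebras, this gives two further cases of the Wu--Zhang question.

\begin{corollary}\label{cor:affine}
Let $A$ be a Noetherian Hopf algebra over an uncountable field $\K$. Then the following assertions hold:
\begin{itemize}
\item[(a)] If $\K$ is algebraically closed and $A$ is right fully bounded, then $A$ is affine, PI and Artin--Schelter Gorenstein.
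\item[(b)] If $A$ is semilocal, then $A$ is finite-dimensional.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thm:uncountable}(d), $A$ is PI. A Noetherian PI Hopf algebra is affine \cite[Corollary~0.3]{HTWZ2026}, and an affine Noetherian PI Hopf algebra is Artin--Schelter Gorenstein \cite[Theorem~0.1]{WZ2003}.

(b) By Theorem~\ref{thm:uncountable}(b), the Jacobson radical $J$ of $A$ is nilpotent. Each $J^{i}/J^{i+1}$ is a finitely generated module over the semisimple ring $A/J$, so $A$ is Artinian. An Artinian Hopf algebra is finite-dimensional by \cite{LZ2007}.
\end{proof}

\end{document}
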